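\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Berg}{\mathcal{A}^2_\nu}
\newcommand{\bdd}{\mathcal{L}(\mathcal{A}^2_\nu)}
\newcommand{\traceop}{\mathcal{S}^1}
\newcommand{\toep}{\mathcal{T}}
\newcommand{\toepalg}{\mathfrak{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wloc}{\mathcal{W}^\alpha_{loc}}

\title[Density in the Toeplitz algebra: a short proof]{Density of Toeplitz operators in the Toeplitz algebra of a bounded symmetric domain: a short proof}
\author{Claude}
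\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dewage's theorem that the Toeplitz algebra over the weighted Bergman space $\Berg(\Omega)$ of a bounded symmetric domain is the norm closure of the Toeplitz operators, of the $\alpha$-weakly localized operators, and of the convolutions of bounded functions with trace-class operators. The approximants come from the eigenvalue expansion of one positive Toeplitz operator, and the identity theorem shows that they are limits of Toeplitz operators. The same argument gives the $H$-invariant version. With a different test function, it extends the density theorem from $\nu>-1+(r-1)a/2$ to all $\nu>-1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which operators on a Bergman space can be approximated by Toeplitz operators? In the strong operator topology all of them can, as Engli\v{s} showed \cite{E92}. In norm, Berger and Coburn obtained the compact operators, together with a trace-norm version for the trace class \cite{BC94}.

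Let $\toep$ be the space of Toeplitz operators with bounded symbols, and let $\toepalg$ be the $C^*$-algebra it generates. Xia \cite{X15} discovered that $\toepalg=\overline{\toep}$ for the unit ball and for the Fock space. His proof passes through the weakly localized operators of Isralowitz, Mitkovski and Wick \cite{IMW15}. Fulsche \cite{F20} then treated the Fock space with Werner's quantum harmonic analysis \cite{W84}, and Dewage and Mitkovski \cite{DM25} used operator convolutions to simplify the proof for the ball. Dewage \cite[Theorem 5.9]{D25} carried their method to irreducible bounded symmetric domains of type $(r,a,b)$ and genus $p$. Her theorem states that
\begin{equation}\label{eq:main}
\toepalg=\overline{\wloc}=\overline{\toep}=\overline{L^\infty(G)\ast\traceop}
\end{equation}
on $\Berg(\Omega)$ whenever
\begin{equation}\label{eq:range}
\nu>-1+\frac{(r-1)a}{2},\qquad \frac{p-\nu-2}{2}<\alpha<\frac{\nu+b+2}{2}.
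\end{equation}
The notation is recalled below. The proof in \cite{D25} is the simplest one we know of in this generality.

We give a shorter proof of \eqref{eq:main} in the whole range \eqref{eq:range}. Like Xia, we cut the kernel of an operator $S$ at distance $\rho$ from the diagonal and bound the far part by Schur's test. The simplification is in the near part, where the earlier proofs do most of their work. The Toeplitz operator whose symbol is the indicator of a ball of radius $\rho$ is positive and of trace class. If $\sum_jt_j\,e_j\otimes e_j$ is its spectral decomposition, then the near part is exactly
\[
\sum_j t_j\,\psi_j\ast(e_j\otimes 1),\qquad \|\psi_j\|_\infty\le\|S\|,\quad \sum_jt_j<\infty .
\]
The identity theorem for holomorphic functions places every term in $\overline{\toep}$. Beyond standard facts about $\Omega$, the only result quoted in the proof is the Forelli--Rudin estimate of Faraut and Kor\'anyi, which \cite{D25} also uses.

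The restriction on $\nu$ enters only through the test function in Schur's test. Choosing Harish-Chandra's function $\Xi$ instead, we obtain $\toepalg=\overline{\toep}$ for every $\nu>-1$. This answers question (4) of \cite[Section 5.3]{D25}. The restriction is still present where the density theorem is used in \cite{DDO26}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:QHA} shows that convolutions lie in $\overline{\toep}$, and Section \ref{sec:wloc} shows that products of Toeplitz operators are weakly localized. Section \ref{sec:Toeplitz} contains the main theorem, its extension to all weights, and a comparison with earlier proofs. Invariant Toeplitz algebras are treated in Section \ref{sec:H}.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are standard; see \cite{FK90,L77}.

\subsection{Bounded symmetric domains}
Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$, multiplicities $a,b$ and genus $p=(r-1)a+b+2$. The identity component $G$ of its automorphism group is semisimple with finite center, hence unimodular. It acts transitively on $\Omega$, and the stabilizer $K$ of $0$ is compact. The Bergman distance $\beta$ is $G$-invariant. Its balls $B_\rho(z)=\{w:\beta(z,w)<\rho\}$ are relatively compact in $\Omega$, and we put $B_\rho=B_\rho(0)$.

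The Jordan triple determinant $h(z,w)$ is a polynomial in $\bar z$ and $w$ with no zeros on $\Omega\times\Omega$, and $h(z,0)=h(0,z)=1$. The function $h(z):=h(z,z)$ is positive on $\Omega$ and vanishes on $\partial\Omega$. Moreover,
\begin{equation}\label{eq:delta}
\delta(z,w):=\frac{h(z)h(w)}{|h(z,w)|^2}\quad\text{satisfies}\quad \delta(x\cdot z,x\cdot w)=\delta(z,w),\qquad x\in G.
\end{equation}

\subsection{The Bergman space}
For $\nu>-1$ the function $h^\nu$ is integrable, and we choose $c_\nu$ so that $c_\nu h(z)^\nu dz$ is a probability measure. The holomorphic functions in $L^2$ of this measure form the Bergman space $\Berg$. Its reproducing kernels are $K_z(w)=h(z,w)^{-(\nu+p)}$, and they span a dense subspace. The unit vectors $k_z=K_z/\|K_z\|$ satisfy
\[
k_0=1,\qquad |\ip{k_z}{k_w}|=\delta(z,w)^{(\nu+p)/2}.
\]
We write $\bdd$ for the bounded operators, $\traceop$ for the trace class, and $f\otimes g$ for the operator $\xi\mapsto\ip{\xi}{g}f$. Operator integrals are weak integrals, and closures are taken in operator norm.

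The measure $d\lambda(z)=c_\nu h(z)^{-p}dz$ is $G$-invariant. The Toeplitz operator with symbol $\varphi\in L^\infty(\Omega)$ is
\begin{equation}\label{eq:Toeplitz}
T_\varphi=\int_\Omega\varphi(z)\,k_z\otimes k_z\,d\lambda(z).
\end{equation}
In particular $T_1=\id$, so $\int_\Omega|\ip{f}{k_z}|^2d\lambda(z)=\|f\|^2$. Since $T_\varphi^*=T_{\bar\varphi}$, the Toeplitz algebra $\toepalg$ is the closed span of the finite products of elements of $\toep=\{T_\varphi:\varphi\in L^\infty(\Omega)\}$.

We use the identity theorem in the following form. \emph{If $F(z,w)$ is holomorphic in $(z,\bar w)$ on $\Omega\times\Omega$ and $F(z,z)=0$ for all $z$, then $F=0$.} Indeed, the Taylor coefficients of $F$ at the origin are those of $F(z,z)$ in $z$ and $\bar z$.

\subsection{The action of $G$}
Normalize Haar measure so that $\int_GF(x\cdot0)\,dx=\int_\Omega F\,d\lambda$ and $K$ has mass one. For $x\in G$ put
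\[
(\pi(x)f)(w)=k_{x\cdot0}(w)\,f(x^{-1}\cdot w).
\]
By \eqref{eq:delta}, $\pi(x)$ is unitary on $\Berg$. Its matrix coefficients are continuous in $x$, and
\[
\pi(x)1=k_{x\cdot0},\qquad \pi(x)k_z\in\T\,k_{x\cdot z},\qquad \pi(x)\pi(y)\in\T\,\pi(xy),
\]
where $\T$ is the unit circle. Thus the translation $L_x(A)=\pi(x)A\pi(x)^*$ satisfies
\begin{equation}\label{eq:cov}
L_x(k_z\otimes k_z)=k_{x\cdot z}\otimes k_{x\cdot z},\qquad L_x(T_\varphi)=T_{\varphi\circ x^{-1}}.
\end{equation}

\section{Convolutions on the Bergman space}\label{sec:QHA}

For $\psi\in L^\infty(G)$ and $A\in\traceop$, let
\[
\psi\ast A=\int_G\psi(x)L_x(A)\,dx.
\]
Consider first $A=k_z\otimes k_z$, where $z=y\cdot0$. Using \eqref{eq:cov}, replacing $x$ by $xy^{-1}$ and averaging over $K$, we get
\begin{equation}\label{eq:diag}
\psi\ast(k_z\otimes k_z)=\int_G\psi(xy^{-1})\,k_{x\cdot0}\otimes k_{x\cdot0}\,dx=T_\varphi,
\qquad \varphi(x\cdot0)=\int_K\psi(x\kappa y^{-1})\,d\kappa .
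\end{equation}
Here $\|\varphi\|_\infty\le\|\psi\|_\infty$. Taking $y=e$ and $\psi(x)=\varphi(x\cdot 0)$ shows that $\toep\subset L^\infty(G)\ast\traceop$.

Both lemmas of this section follow from \eqref{eq:diag} and the identity theorem. The first is the classical orthogonality relation (compare \cite[\S14.3]{Dix}), which here needs no representation theory.

\begin{lemma}\label{lem:orth}
For all $f,g\in\Berg$, we have $\int_G|\ip{f}{\pi(x)g}|^2dx=\|f\|^2\|g\|^2$.
\end{lemma}

\begin{proof}
For $g=K_z$ this is \eqref{eq:diag} with $\psi=1$. By Cauchy--Schwarz, the integral
\[
F(z,w)=\int_G\ip{f}{\pi(x)K_z}\,\ip{\pi(x)K_w}{f}\,dx
\]
therefore converges absolutely, with the locally uniform bound $\|f\|^2\|K_z\|\|K_w\|$. Its integrand is holomorphic in $(z,\bar w)$. Hence so is $F$, by Montel's theorem applied to the integrals over compact subsets of $G$. Since $F(z,w)=\|f\|^2\ip{K_w}{K_z}$ for $z=w$, this holds for all $z,w$. The lemma follows for $g$ in the span of the kernels. If such vectors $g_m$ converge to $g$, then $\ip{f}{\pi(\cdot)g_m}$ is Cauchy in $L^2(G)$ and converges pointwise to $\ip{f}{\pi(\cdot)g}$. This gives the general case.
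\end{proof}

By Lemma \ref{lem:orth} and Cauchy--Schwarz,
\begin{equation}\label{eq:Young}
\int_G|\ip{L_x(f\otimes g)\xi}{\eta}|\,dx\le\|f\|\|g\|\|\xi\|\|\eta\|,
\qquad\text{so}\qquad
\|\psi\ast(f\otimes g)\|\le\|\psi\|_\infty\|f\|\|g\|.
\end{equation}
If $A=\sum_js_j\,f_j\otimes g_j$ is the singular value decomposition of $A\in\traceop$, it follows that $\psi\ast A$ exists and equals the norm convergent series $\sum_js_j\,\psi\ast(f_j\otimes g_j)$.

\begin{lemma}\label{lem:conv}
$L^\infty(G)\ast\traceop\subset\overline{\toep}$.
\end{lemma}

\begin{proof}
Fix $\psi\in L^\infty(G)$, and let $\omega$ be a bounded linear functional on $\bdd$ that vanishes on $\toep$. By \eqref{eq:Young} there is $R\in\bdd$ with
\[
\omega\big(\psi\ast(f\otimes g)\big)=\ip{Rf}{g},\qquad f,g\in\Berg.
\]
By \eqref{eq:diag}, $\ip{RK_w}{K_z}$ vanishes for $z=w$. It therefore vanishes for all $z,w$, and $R=0$. So $\omega(\psi\ast A)=0$ for every $A\in\traceop$, and the Hahn--Banach theorem applies.
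\end{proof}

\section{Weakly localized operators}\label{sec:wloc}

\subsection{The definition}
A \emph{test function} is a continuous function $u:\Omega\to(0,\infty)$.

\begin{definition}
Given a test function $u$, put
\[
I_S(\rho)=\sup_{z\in\Omega}\int_{\beta(z,w)\ge\rho}|\ip{Sk_z}{k_w}|\,\frac{u(w)}{u(z)}\,d\lambda(w),\qquad S\in\bdd,\ \rho\ge0.
\]
Let $\W^u$ be the linear space of those $S$ for which $I_S$ and $I_{S^*}$ are finite at $0$ and tend to $0$ as $\rho\to\infty$. For $u=h^\alpha$ we denote this space by $\wloc$.
\end{definition}

The space $\wloc$ is the one in \cite[Definition 4.1]{D25}. The integrals there are taken over $G$, and they agree with ours up to the factor $c_\nu$ because $\pi(x)1=k_{x\cdot0}$.

\subsection{The identity operator}
We quote the Forelli--Rudin estimate \cite[Theorem 4.1]{FK90}:
\begin{equation}\label{eq:FR}
\sup_{z\in\Omega}\int_\Omega\frac{h(w)^t}{|h(z,w)|^{c}}\,dw<\infty
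\qquad\text{if}\quad t>-1\quad\text{and}\quad c<t+p-\frac{(r-1)a}{2}.
\end{equation}

\begin{lemma}\label{lem:id}
If \eqref{eq:range} holds, then $\id\in\wloc$.
\end{lemma}

\begin{proof}
Let $z=x\cdot0$ and $z'=x^{-1}\cdot0$. By \eqref{eq:delta}, $h(x\cdot w)=\delta(0,x\cdot w)=\delta(z',w)$, and in particular $h(z)=h(z')$. Hence $h(x\cdot w)/h(z)=h(w)/|h(z',w)|^2$. Substituting $x\cdot w$ for $w$ gives
\[
I_{\id}(\rho)=c_\nu\sup_{z'\in\Omega}\int_{\Omega\setminus B_\rho}\frac{h(w)^t}{|h(z',w)|^{2\alpha}}\,dw,\qquad t=\alpha+\frac{\nu-p}{2}.
\]
The two bounds on $\alpha$ in \eqref{eq:range} are exactly the hypotheses of \eqref{eq:FR} with $c=2\alpha$. They are strict, so they persist when $t$ is replaced by $t-\varepsilon$ for a small $\varepsilon>0$. Thus $I_{\id}(\rho)\le C\sup_{\Omega\setminus B_\rho}h^\varepsilon$. This bound is finite, and it tends to $0$ because $h$ vanishes on $\partial\Omega$.
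\end{proof}

\subsection{Products of Toeplitz operators}

\begin{lemma}\label{lem:words}
If $\id\in\W^u$, then every finite product of operators in $\toep$ belongs to $\W^u$.
\end{lemma}

\begin{proof}
For $S\in\bdd$ and $\varphi\in L^\infty(\Omega)$, formula \eqref{eq:Toeplitz} gives
\[
|\ip{T_\varphi Sk_z}{k_w}|\frac{u(w)}{u(z)}\le\|\varphi\|_\infty\int_\Omega|\ip{Sk_z}{k_\zeta}|\frac{u(\zeta)}{u(z)}\cdot|\ip{k_\zeta}{k_w}|\frac{u(w)}{u(\zeta)}\,d\lambda(\zeta).
\]
If $\beta(z,w)\ge2\rho$, then $\beta(z,\zeta)\ge\rho$ or $\beta(\zeta,w)\ge\rho$. Integrating first in $w$ and then in $\zeta$, we obtain
\[
I_{T_\varphi S}(2\rho)\le\|\varphi\|_\infty\big(I_S(\rho)I_{\id}(0)+I_S(0)I_{\id}(\rho)\big).
\]
By induction from $S=\id$, every product $S$ has $I_S(0)<\infty$ and $I_S(\rho)\to0$. The adjoint of a product is again a product.
\end{proof}

\section{The Toeplitz algebra}\label{sec:Toeplitz}

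\subsection{Approximation by Toeplitz operators}

\begin{proposition}\label{prop:dist}
Let $u$ be a test function, $S\in\W^u$ and $\rho>0$. There is $S_\rho\in\overline{\toep}$ with
\[
\|S-S_\rho\|^2\le I_S(\rho)\,I_{S^*}(\rho).
\]
Consequently $\W^u\subset\overline{\toep}$.
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator of $B_\rho$. By \eqref{eq:Toeplitz}, $T_\chi$ is positive and has trace $\lambda(B_\rho)<\infty$. Write $T_\chi=\sum_jt_j\,e_j\otimes e_j$ with $(e_j)$ orthonormal, $t_j\ge0$ and $\sum_jt_j<\infty$. Define
\begin{equation}\label{eq:Srho}
S_\rho=\sum_jt_j\,\psi_j\ast(e_j\otimes1),\qquad \psi_j(x)=\ip{S\pi(x)1}{\pi(x)e_j}.
\end{equation}
Since $|\psi_j|\le\|S\|$, the series converges in norm by \eqref{eq:Young}. By Lemma \ref{lem:conv}, $S_\rho\in\overline{\toep}$.

Let $f,g\in\Berg$. By \eqref{eq:Young} we may interchange sum and integral, and then \eqref{eq:cov} gives
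\begin{align*}
\ip{S_\rho f}{g}
&=\int_G\ip{f}{k_{x\cdot0}}\sum_jt_j\ip{Sk_{x\cdot0}}{\pi(x)e_j}\ip{\pi(x)e_j}{g}\,dx\\
&=\int_G\ip{f}{k_{x\cdot0}}\,\ip{L_x(T_\chi)Sk_{x\cdot0}}{g}\,dx\\
&=\int_\Omega\ip{f}{k_z}\int_{B_\rho(z)}\ip{Sk_z}{k_w}\ip{k_w}{g}\,d\lambda(w)\,d\lambda(z).
\end{align*}
Since $T_1=\id$, the last expression with $\Omega$ in place of $B_\rho(z)$ equals $\ip{Sf}{g}$. Therefore
\[
|\ip{(S-S_\rho)f}{g}|\le\iint|\ip{f}{k_z}|\,|\ip{g}{k_w}|\,dm(z,w),
\]
where $dm=|\ip{Sk_z}{k_w}|\,d\lambda(z)\,d\lambda(w)$ on the set $\{\beta(z,w)\ge\rho\}$. By Cauchy--Schwarz, the square of the right side is at most
\[
\iint|\ip{f}{k_z}|^2\,\frac{u(w)}{u(z)}\,dm\cdot\iint|\ip{g}{k_w}|^2\,\frac{u(z)}{u(w)}\,dm
\le I_S(\rho)\|f\|^2\cdot I_{S^*}(\rho)\|g\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{theo:main}
Let $\nu>-1$, and let $u$ be a test function with $\id\in\W^u$. Then
\[
\toepalg=\overline{\W^u}=\overline{\toep}=\overline{L^\infty(G)\ast\traceop}.
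\]
In particular, \eqref{eq:main} holds for all $\nu$ and $\alpha$ satisfying \eqref{eq:range}.
\end{theorem}

\begin{proof}
Lemma \ref{lem:words} and Proposition \ref{prop:dist} give $\overline{\toep}\subset\toepalg\subset\overline{\W^u}\subset\overline{\toep}$. Formula \eqref{eq:diag} and Lemma \ref{lem:conv} give $\toep\subset L^\infty(G)\ast\traceop\subset\overline{\toep}$. The last assertion follows from Lemma \ref{lem:id}.
\end{proof}

\subsection{All weights}\label{subsec:all}
This subsection is not needed for \eqref{eq:main}. We quote three classical properties of Harish-Chandra's spherical function $\Xi$ on $G$ (see \cite{HC66} and \cite[\S4.6]{GV88}):
\begin{enumerate}
\item $\Xi$ is continuous, positive and $K$-bi-invariant;
\item $\int_K\Xi(x\kappa y)\,d\kappa=\Xi(x)\,\Xi(y)$ for $x,y\in G$;
\item $\Xi\in L^s(G)$ for every $s>2$.
\end{enumerate}

\begin{theorem}\label{theo:all}
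Let $u(x\cdot0)=\Xi(x)$. For every $\nu>-1$ we have $\id\in\W^u$, and hence
\[
\toepalg=\overline{\W^u}=\overline{\toep}=\overline{L^\infty(G)\ast\traceop}.
\]
\end{theorem}

\begin{proof}
For $z=x\cdot0$, the substitution $w=xy\cdot0$ turns the integral defining $I_{\id}(\rho)$ into
\[
\int_{\beta(0,y\cdot0)\ge\rho}h(y\cdot0)^{(\nu+p)/2}\,\frac{\Xi(xy)}{\Xi(x)}\,dy.
\]
Replace $y$ by $\kappa y$ and average over $\kappa\in K$. By (2),
\[
I_{\id}(\rho)=\int_{\Omega\setminus B_\rho}h^{(\nu+p)/2}\,u\,d\lambda .
\]
Since $\nu>-1$, there is $q\in(1,2)$ with $q(\nu+p)/2-p>-1$, and then $h^{(\nu+p)/2}\in L^q(\Omega,d\lambda)$. By (3) and H\"older's inequality, $h^{(\nu+p)/2}u$ is $\lambda$-integrable. So $I_{\id}(0)<\infty$ and $I_{\id}(\rho)\to0$, and Theorem \ref{theo:main} applies.
\end{proof}

\subsection{Discussion}
The operator $S_\rho$ is the same truncation as in \cite{DM25,D25}. There it is constructed as an integral over $G\times G$ and rewritten as an integral of convolutions over $B_\rho$. The integrand is shown to be norm continuous, and the integral is replaced by Riemann sums. The series \eqref{eq:Srho} removes all of these steps, which occupy Lemmas 5.2--5.5 and Proposition 5.6 of \cite{D25}. Our proof also does without the trace-norm density of Toeplitz operators, associativity of convolution, irreducibility of $\pi$, its formal dimension, and the fact that $\wloc$ is an algebra.

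Several ideas are borrowed.
\begin{itemize}
\item Truncation followed by Schur's test comes from \cite{IMW15,X15}; see also \cite{WZ23}.
\item Describing the near part by convolutions, and the statement of Lemma \ref{lem:conv}, are due to \cite{DM25,D25}. Our proof of that lemma takes the duality argument behind the density theorem of \cite{BC94} and applies it directly to $\psi\ast(f\otimes g)$.
\item The splitting in Lemma \ref{lem:words} is that of \cite{IMW15,D25}. A small power is split off as in Lemma \ref{lem:id} in \cite{DHWW26}.
\item Bounding a convolution operator by means of $\Xi$ goes back to Herz's approach to the Kunze--Stein phenomenon \cite{Herz70}.
\end{itemize}

\section{$H$-invariant Toeplitz algebras}\label{sec:H}

Let $H$ be a closed subgroup of $G$. A function on $G$ or $\Omega$ is $H$-invariant if it is fixed by left translations from $H$. An operator $S$ is $H$-invariant if $L_\gamma(S)=S$ for all $\gamma\in H$. Write $L^\infty(G)^H$ and $(\W^u)^H$ for the invariant elements of these spaces. Let $\toep^H$ be the space of Toeplitz operators with bounded $H$-invariant symbols, and let $\toepalg^H$ be the $C^*$-algebra it generates. The next theorem contains \cite[Theorem 6.5]{D25}.

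\begin{theorem}
If $\id\in\W^u$, then
\[
\toepalg^H=\overline{(\W^u)^H}=\overline{\toep^H}=\overline{L^\infty(G)^H\ast\traceop}.
\]
This applies to $u=h^\alpha$ under \eqref{eq:range}, and to $u(x\cdot0)=\Xi(x)$ for all $\nu>-1$.
\end{theorem}

\begin{proof}
If $\psi$ is $H$-invariant, then so is the symbol $\varphi$ in \eqref{eq:diag}. Hence the proof of Lemma \ref{lem:conv} works with $\toep^H$ in place of $\toep$, and
\[
\toep^H\subset L^\infty(G)^H\ast\traceop\subset\overline{\toep^H}.
\]
Products of operators in $\toep^H$ are $H$-invariant by \eqref{eq:cov}, so Lemma \ref{lem:words} gives $\toepalg^H\subset\overline{(\W^u)^H}$. Finally, let $S\in(\W^u)^H$. The functions $\psi_j(x)=\ip{\pi(x)^*S\pi(x)1}{e_j}$ in \eqref{eq:Srho} are $H$-invariant, because $\pi(\gamma x)\in\T\,\pi(\gamma)\pi(x)$. Thus $S_\rho\in\overline{\toep^H}$, and letting $\rho\to\infty$ gives $S\in\overline{\toep^H}\subset\toepalg^H$.
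\end{proof}

\end{document}
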